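\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\usepackage[scale=0.8,a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\title{Higher matching lattices of extendable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{matching lattice} of a graph is generated by the incidence vectors of its perfect matchings. Edmonds, Lov\'asz and Pulleyblank found its rank, and Lov\'asz determined the lattice itself by an induction on removable edges. The \emph{$k$-th matching lattice} is defined in the same way, except that a perfect matching is recorded by the matchings of size $k$ that it contains. It encodes all polynomial identities and congruences of degree at most $k$ that hold for the perfect matchings of the graph. We extend both theorems to every $k$, for all $(4k^2+6k)$-extendable graphs and all $(k^2+2k)$-extendable bipartite graphs. The rank is given by an explicit formula and is the same over every field, and the lattice consists of all integer vectors that satisfy the obvious equations at the vertices. Consequently, such a graph has at least half as many perfect matchings as matchings of size $k$.
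\end{abstract}

\section{Introduction}

All graphs here are finite and simple, and \cite{LM24} is our reference for matching theory. We write $n$ and $m$ for the order and the size of a graph $G$. A connected graph with a perfect matching and at least $2c+2$ vertices is \emph{$c$-extendable} if every matching of size $c$ lies in a perfect matching. The $1$-extendable graphs are called \emph{matching covered}, and an edge of such a graph is \emph{removable} if its deletion leaves a matching covered graph. A graph with at least $c+2$ vertices is \emph{$c$-factor-critical} if the deletion of any $c$ vertices leaves a graph with a perfect matching. The \emph{bricks} are the $3$-connected $2$-factor-critical graphs.

The \emph{matching lattice} of $G$ is the group generated by the incidence vectors of its perfect matchings. Every vector in it has the same sum at all vertices. Edmonds, Lov\'asz and Pulleyblank \cite{ELP82} determined its rank, which is $m-n+1$ for a brick and $m-n+2$ for a bipartite matching covered graph. Lov\'asz \cite{Lov87} proved that for these graphs, with the Petersen graph as the only exception, the lattice contains every integer vector with equal sums at the vertices. His induction is the main reason for the interest in removable edges. Carvalho, Lucchesi and Murty \cite{CLM02} found removable edges that simplify the induction. Zhang, Lu, Wang and Yuan \cite{ZLWY} showed that a near-bipartite brick other than $K_4$ has at least $\frac{n-6}{2}$ removable edges, and a linear bound for all large bricks was obtained in \cite{Lin}.

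The two theorems above describe the \emph{linear} identities and congruences that hold for all perfect matchings. Many questions about perfect matchings are not linear. For instance, a graph is Pfaffian exactly when it has a drawing in which every perfect matching crosses itself an even number of times \cite{Nor08}, and this is a quadratic congruence. Likewise, the statement that no perfect matching has a given weight modulo a prime $p$ is a congruence of degree $p-1$. Identities of higher degree are well understood for complete and complete bipartite graphs, where the symmetric group and standard monomial theory are available; see \cite{Braun,DP76,Rho24}. We know of no analogue of the theorems of \cite{ELP82,Lov87} in any degree $k\geq2$ for graphs that may be sparse and have no symmetry.

Let $\M_k(G)$ be the set of \emph{$k$-matchings} of $G$, that is, matchings of size $k$, and put $\mu_k(G)=|\M_k(G)|$. For a perfect matching $M$, let $\chi^M_k$ be the vector indexed by $\M_k(G)$ whose entry at $S$ is $1$ if $S\subseteq M$ and $0$ otherwise. The \emph{$k$-th matching lattice} $L_k(G)$ is the group generated by these vectors, and $\rho_k(G)$ is the dimension of their span over a given field. A vector $y$ indexed by $\M_k(G)$ is \emph{balanced} if, for every $T\in\M_{k-1}(G)$, the sum
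\begin{equation}\label{eq:bal}
\sum_{e\in\partial(v):\ T+e\,\in\,\M_k(G)} y(T+e)
\end{equation}
is the same for all vertices $v$ not covered by $T$. Here $\partial(v)$ is the set of edges at $v$. Each $\chi_k^M$ is balanced, since \eqref{eq:bal} then equals $1$ if $T\subseteq M$ and $0$ otherwise.

For $k\geq1$, we call $G$ \emph{$k$-rich} if it is
\begin{itemize}
\setlength{\itemsep}{0ex}
\item bipartite and $(k^2+2k)$-extendable, or
\item $(4k^2+6k)$-factor-critical.
\end{itemize}
For even $c$, a nonbipartite $c$-extendable graph is $c$-factor-critical \cite{Fav00}. Also, for $c\geq2$, a $c$-extendable graph is $(c-1)$-extendable \cite{Plu80}. Hence every $(4k^2+6k)$-extendable graph is $k$-rich.

The \emph{completion} $\Gamma$ of a $k$-rich graph $G$ is the complete bipartite graph on the colour classes of $G$ if $G$ is bipartite, and the complete graph on $V(G)$ otherwise. Put $\overline G=\Gamma-E(G)$, and let $\Gamma_j$ be obtained from $\Gamma$ by deleting the ends of a $j$-matching. We prove the following two theorems.

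\begin{theorem}\label{th:rank}
Let $G$ be a $k$-rich graph. Then $\rho_k(G)$ does not depend on the field, and
\[
\rho_k(G)=\sum_{j=0}^{k}(-1)^j\,\mu_j(\overline G)\,\rho_{k-j}(\Gamma_j).
\]
\end{theorem}

\begin{theorem}\label{th:lattice}
Let $G$ be a $k$-rich graph. An integer vector indexed by $\M_k(G)$ belongs to $L_k(G)$ if and only if it is balanced.
\end{theorem}

The ranks on the right-hand side of Theorem \ref{th:rank} are known. By standard monomial theory \cite{DP76},
\[
\rho_i(K_{N,N})=\sum_\lambda (f^{\lambda})^2\qquad\text{and}\qquad\rho_i(K_{2N})=\sum_\lambda f^{2\lambda},
\]
where $\lambda$ runs over the partitions of $N$ with $\lambda_1\geq N-i$, and $f^\nu$ counts the standard Young tableaux of shape $\nu$. For $k=1$ the formula gives $m-n+2$ and $m-n+1$, as in \cite{ELP82}.

Dually, the two theorems say that every rational identity of degree at most $k$ among the perfect matchings of $G$ is a linear combination of the equations \eqref{eq:bal}, and that every congruence of degree at most $k$ modulo a prime is the reduction of an integer identity. Here are two consequences. The \emph{alternating sum} of edge weights around an even cycle is defined up to sign.

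\begin{corollary}\label{cor:count}
A $k$-rich graph $G$ has at least $\frac12\mu_k(G)\geq 2^{k-1}n(n-2)\cdots(n-2k+2)$ perfect matchings.
\end{corollary}

\begin{corollary}\label{cor:values}
Let the edges of a $k$-rich graph $G$ have weights in a field in which $k!\neq0$. If $G$ has $k$ disjoint even cycles with nonzero alternating sums, then its perfect matchings have at least $k+1$ different weights. In particular, for weights modulo a prime $p=k+1$, every residue occurs.
\end{corollary}

In Corollary \ref{cor:values}, the graph that remains after deleting the cycles need not have a perfect matching.

Our results concern graphs of large extendability, and for $k=1$ they do not recover the theorems of \cite{ELP82,Lov87} for all bricks. We also do not determine the least extendability that suffices. It is $O(k^2)$ by the theorems, and it is at least $k$ by an example in Section 4.

Like the proof of Lov\'asz, ours deletes edges, but it starts from the completion. The part of removable edges is played by variables that are not zero divisors modulo an ideal of Pfaffians. Linear and coordinate sections of such ideals were studied by Eisenbud \cite{Eis88} and by Conca and Welker \cite{CW19}, mainly when few entries vanish; here almost all entries may vanish. To bound the dimension of these sections we adapt two known ideas: the dimension count by which Valiant \cite{Val77} showed that generic matrices are rigid, and the link between connectivity and vectors in general position found by Lov\'asz, Saks and Schrijver \cite{LSS89}.

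Section 2 collects the results that we quote. Theorem \ref{th:rank} is proved in Section 3, and Theorem \ref{th:lattice} and the corollaries are proved in Section 4.

\section{Preliminaries}

Throughout, $V=V(G)$. The set of ends of the edges of a matching $S$ is $V(S)$, and $o(H)$ is the number of odd components of a graph $H$. For a matrix $A$, we write $A[Y,Z]$ for the submatrix with rows $Y$ and columns $Z$, and $A[Y]$ for $A[Y,Y]$. A matrix is \emph{alternating} if it is skew-symmetric with zero diagonal. Its \emph{corank} is its order minus its rank.

\subsection{Basic results}

\begin{lemma}[\cite{Plu80,Plu86}]\label{lem:bip}
A bipartite $c$-extendable graph has minimum degree at least $c+1$, and the deletion of any $c$ vertices from each colour class leaves a graph with a perfect matching.
\end{lemma}

The next lemma is standard.

\begin{lemma}\label{lem:fc}
Let $G$ be $c$-factor-critical. Then
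\begin{enumerate}[(i)]
\setlength{\itemsep}{0ex}
\item $o(G-X)\leq |X|-c$ for every $X\subseteq V$ with $|X|\geq c$, and
\item $G$ is $c$-connected; in particular, its minimum degree is at least $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), delete $c$ vertices of $X$ and consider a perfect matching of the remaining graph. For (ii), suppose that $|X|<c$ and that $V\setminus X$ splits into nonempty sets $Y_1,Y_2$ with no edge between them. The number $n-c$ is even and positive, and $|Y_1|+|Y_2|>n-c$. Hence there are odd subsets of $Y_1$ and $Y_2$ of total size $n-c$. Their union induces a graph with no perfect matching, a contradiction.
\end{proof}

Let $T_1$ and $T_2$ be disjoint vertex sets of size $s$ in a graph $H$. A \emph{perfect path-matching}, in the sense of Cunningham and Geelen \cite{CG97}, consists of $s$ disjoint paths from $T_1$ to $T_2$ and a perfect matching of the vertices not on these paths.

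\begin{lemma}[Frank and Szeg\H{o} \cite{FS02}]\label{lem:FS}
A perfect path-matching exists if and only if, for every $X\subseteq V(H)$ that meets all paths from $T_1$ to $T_2$, at most $|X|-s$ odd components of $H-X$ are disjoint from $T_1\cup T_2$.
\end{lemma}

In \cite{FS02} the sets $T_1$ and $T_2$ are assumed to be stable. Edges inside them affect neither side of the equivalence.

\begin{lemma}[\cite{ELP82}]\label{lem:ELP}
Let $H$ be $K_{2s}$ or $K_{s,s}$, where $s\geq2$. Every vector in $\Q^{E(H)}$ with the same sum at all vertices is a rational combination of incidence vectors of perfect matchings of $H$.
\end{lemma}

\subsection{The ideal of Pfaffians}

Let $\Gamma$ be $K_n$ or $K_{n/2,n/2}$ on an ordered vertex set $V$, where $n\geq 2k+2$ is even. Let $\F$ be a field, and put $R=\F[x_e:e\in E(\Gamma)]$. For $S\subseteq E(\Gamma)$, write $x^S=\prod_{e\in S}x_e$. The \emph{generic matrix} of a spanning subgraph $H$ of $\Gamma$ is the alternating matrix whose entry in row $u$ and column $v$, for $u<v$, is $x_{uv}$ if $uv\in E(H)$ and $0$ otherwise.

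For $Y\subseteq V$, let $\Pf(Y)$ be the Pfaffian of the principal submatrix on $Y$ of the generic matrix of $\Gamma$. Thus $\Pf(Y)=\sum_M\sgn(M)\,x^M$, where $M$ runs over the perfect matchings of $\Gamma[Y]$. Define
\[
I=\big(\Pf(Y):\ |Y|=n-2k\big)\subseteq R.
\]
The zeros of $I$ are the alternating matrices supported on $\Gamma$ of corank at least $2k+2$. When $\Gamma$ is bipartite, the nonzero generators are, up to sign, the minors of order $n/2-k$ of a generic square matrix of order $n/2$. Put
\[
g=(k+1)^2\ \text{ if $\Gamma$ is bipartite,}\qquad g=\binom{2k+2}{2}\ \text{ otherwise.}
\]
We grade $R$ by $\mathbb Z^V$, giving $x_{uv}$ the incidence vector of $\{u,v\}$ as its \emph{weight}. A subscript $Y\subseteq V$ denotes the component whose weight is the incidence vector of $Y$. So $R_Y$ has a basis of monomials $x^M$, one for each perfect matching $M$ of $\Gamma[Y]$. We use three classical facts about determinantal and Pfaffian ideals.

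\begin{lemma}\label{lem:classical}
\begin{enumerate}[(i)]
\setlength{\itemsep}{0ex}
\item (\cite{HE71,KL80}) The ideal $I$ has height $g$, and $R/I$ is Cohen--Macaulay.
\item (\cite{DP76}) The dimension of each weight component of $I$ does not depend on $\F$.
\item (\cite{Las78,JPW81}; see also \cite[Chapter 6]{Wey03}) If $\F=\Q$, the module of syzygies of the nonzero generators $\Pf(Y)$ of $I$ is generated by syzygies whose coefficients are linear forms.
\end{enumerate}
\end{lemma}

For $S\in\M_k(\Gamma)$, put
\[
f_S=\sum_{M\supseteq S}\sgn(M)\,x^M=\pm\,x^S\Pf(V\setminus V(S)),
\]
where $M$ runs over the perfect matchings of $\Gamma$. These polynomials span $I_V$. For a spanning subgraph $H$ of $\Gamma$, let $J_H$ be the ideal generated by the variables $x_e$ with $e\notin E(H)$.

\begin{lemma}\label{lem:dict}
\begin{enumerate}[(i)]
\setlength{\itemsep}{0ex}
\item The image of $I_V$ in $R/J_H$ has dimension $\rho_k(H)$.
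\item The space $(IJ_H)_V$ is spanned by the $f_S$ with $S\not\subseteq E(H)$.
\item If $T$ is a $j$-matching of $\Gamma$, then $I_{V\setminus V(T)}$ has dimension $\rho_{k-j}(\Gamma_j)$ for $j\leq k$, and is zero for $j>k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $J_H$, the polynomial $f_S$ vanishes unless $S\subseteq E(H)$. In that case its coefficient at $x^M$, for a perfect matching $M$ of $H$, is $\sgn(M)\chi_k^M(S)$. This gives (i).

A monomial multiple of a generator $\Pf(Y)$ has weight $V$ exactly when the monomial is $x^S$ for a perfect matching $S$ of $\Gamma-Y$. This gives (ii).

Similarly, $I_{V\setminus V(T)}$ is spanned by the products $x^S\Pf(V\setminus V(T\cup S))$, where $S$ is a $(k-j)$-matching of $\Gamma-V(T)$. So (iii) follows as in (i).
\end{proof}

\section{Proof of Theorem \ref{th:rank}}

From now on $G$ is $k$-rich, $\Gamma$ is its completion, and $J=J_G$. Thus $R/J=\F[x_e:e\in E(G)]$. Ranks do not change under field extension, so in this section we take $\F$ to be algebraically closed. The theorem rests on the following lemma, which is proved in Section 3.2. It says that forcing the entries outside $G$ to vanish does not lower the codimension of the matrices of corank at least $2k+2$.

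\begin{lemma}\label{lem:height}
Every prime ideal of $R/J$ that contains the image of $I$ has height at least $g$.
\end{lemma}

\noindent{\em Proof of Theorem \ref{th:rank}.}
Let $\mathbf x$ be the sequence of variables $x_e$ with $e\in E(\overline G)$, and let $q=|E(\Gamma)|-m$ be its length. By Lemmas \ref{lem:height} and \ref{lem:classical}(i),
\[
\dim R/(I+J)\leq m-g=\dim R/I-q.
\]
So $\mathbf x$ is part of a homogeneous system of parameters of $R/I$. This ring is Cohen--Macaulay, and hence $\mathbf x$ is a regular sequence on it.

It follows that the Koszul homology $H_i(\mathbf x;R/I)$ vanishes for $i>0$, as does $H_i(\mathbf x;R)$. The long exact sequence of $0\to I\to R\to R/I\to0$ now shows that $H_i(\mathbf x;I)=0$ for $i>0$, and that $H_0(\mathbf x;I)=I/IJ$ maps injectively to $R/J$. In other words,
\begin{equation}\label{eq:cap}
I\cap J=IJ.
\end{equation}

Consider the component of weight $V$ of the Koszul complex of $\mathbf x$ on $I$. Its $j$-th term is the direct sum of the spaces $I_{V\setminus V(T)}$ over all $T\in\M_j(\overline G)$, because a set of $j$ edges that is not a matching contributes nothing in this weight. By Lemma \ref{lem:dict}(iii), this term has dimension $\mu_j(\overline G)\rho_{k-j}(\Gamma_j)$ for $j\leq k$ and is zero for $j>k$. The only homology is $(I/IJ)_V$, which has dimension $\rho_k(G)$ by \eqref{eq:cap} and Lemma \ref{lem:dict}(i). Taking Euler characteristics gives the formula. Its right-hand side does not depend on $\F$, by Lemmas \ref{lem:classical}(ii) and \ref{lem:dict}(iii).
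\hfill$\square$

\subsection{Windows}

A \emph{window} is a set of $2g-2$ vertices, with $g-1$ in each colour class if $G$ is bipartite. The definition of a $k$-rich graph says precisely that $G$ is bipartite and $(g-1)$-extendable, or is $(2g-2)$-factor-critical. Let $A$ be the generic matrix of $G$, regarded as a matrix over the field $\F(x_e:e\in E(G))$.

\begin{lemma}\label{lem:link}
For any two windows $U$ and $W$, the matrix $A[V\setminus U,V\setminus W]$ is nonsingular.
\end{lemma}

\begin{proof}
Suppose first that $G$ is bipartite with colour classes $P$ and $Q$. Apart from two zero blocks, the matrix consists of the square blocks $A[P\setminus U,Q\setminus W]$ and $A[Q\setminus U,P\setminus W]$. The monomials in the determinant of each block correspond to the perfect matchings of a graph obtained from $G$ by deleting $g-1$ vertices from each class. So both determinants are nonzero by Lemma \ref{lem:bip}.

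Now let $G$ be $c$-factor-critical with $c=2g-2$. Put
\[
H=G-(U\cap W),\qquad T_1=W\setminus U,\qquad T_2=U\setminus W,\qquad s=c-|U\cap W|.
\]
By Lemma \ref{lem:fc}(ii), the deletion of fewer than $s$ vertices leaves $H$ connected. Since $|T_1|=|T_2|=s$, every set $X$ meeting all paths from $T_1$ to $T_2$ in $H$ therefore has $|X|\geq s$. Lemma \ref{lem:fc}(i), applied to $X\cup(U\cap W)$, gives $o(H-X)\leq|X|-s$. By Lemma \ref{lem:FS}, $H$ has a perfect path-matching. Let $D$ be the edge set of its paths, and let $N$ be its matching.

A term of $\det A[V\setminus U,V\setminus W]$ corresponds to a set of arcs in which one arc leaves each vertex of $V\setminus U$ and one arc enters each vertex of $V\setminus W$. A term with monomial $x^D(x^N)^2$ uses each edge of $N$ in both directions and each edge of $D$ once. Every path must then be directed from $T_1$ to $T_2$. So exactly one term has this monomial, and the determinant is nonzero in every characteristic.
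\end{proof}

Fix a window $U$ and put $\overline U=V\setminus U$. By Lemma \ref{lem:link} with $W=U$, we may form the Schur complement
\[
B=A[U]-A[U,\overline U]\,A[\overline U]^{-1}A[\overline U,U].
\]

\begin{lemma}\label{lem:indep}
The matrix $B$ is alternating and supported on $\Gamma[U]$. Its entries $B_{uv}$, where $u<v$ and $uv\in E(\Gamma[U])$, are algebraically independent over $\F$.
\end{lemma}

\begin{proof}
Let $K$ be the $V\times U$ matrix for which $K[U,U]$ is the identity and
\[
K[\overline U,U]=-A[\overline U]^{-1}A[\overline U,U].
\]
The rows of $AK$ indexed by $\overline U$ vanish, and those indexed by $U$ form $B$. Hence $B=K^{\mathsf T}AK$ is alternating. If $G$ is bipartite, then $K_{vu}=0$ whenever $u$ and $v$ lie in different colour classes, so $B$ is supported on $\Gamma[U]$.

Let $ab\in E(G)$ with $a<b$, and let a prime denote the derivative with respect to $x_{ab}$. The rows of $K'$ indexed by $U$ vanish, so $(K')^{\mathsf T}AK=0$. Transposing gives $K^{\mathsf T}AK'=0$. Therefore $B'=K^{\mathsf T}A'K$, that is,
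\begin{equation}\label{eq:der}
\frac{\partial B_{uv}}{\partial x_{ab}}=K_{au}K_{bv}-K_{av}K_{bu}.
\end{equation}

Rational functions with linearly independent gradients are algebraically independent over the perfect field $\F$. So suppose that the gradients of the entries $B_{uv}$ satisfy a nontrivial linear relation with coefficients $\lambda_{uv}$ in $\F(x_e:e\in E(G))$. Arrange these coefficients in a nonzero alternating $U\times U$ matrix $\Lambda$ supported on $\Gamma[U]$. By \eqref{eq:der}, the relation says that
\begin{equation}\label{eq:orth}
(K\Lambda K^{\mathsf T})_{ab}=0\qquad\text{for every }ab\in E(G).
\end{equation}

Choose $a\in U$ such that column $a$ of $\Lambda$ is nonzero, and let $z$ be column $a$ of $K\Lambda K^{\mathsf T}$. Since $K[U,U]$ is the identity, $z$ is the product of $K$ with column $a$ of $\Lambda$. Thus $z\neq0$, and $Az$ vanishes on $\overline U$. By \eqref{eq:orth}, $z$ vanishes at every neighbour of $a$. If $G$ is bipartite, the zero patterns of $K$ and $\Lambda$ show that $z$ also vanishes on the colour class of $a$.

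In both cases, the degree bounds in Lemmas \ref{lem:bip} and \ref{lem:fc}(ii) yield a window $W$ on which $z$ vanishes. The restriction of $z$ to $V\setminus W$ is then a nonzero vector in the kernel of $A[V\setminus U,V\setminus W]$. This contradicts Lemma \ref{lem:link}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:height}}

Suppose that a prime $\mathfrak p$ of $R/J$ contains the image of $I$ and has height at most $g-1$. Let $\xi_e$ be the image of $x_e$ in the field of fractions of $(R/J)/\mathfrak p$. This field has transcendence degree at least $m-(g-1)$ over $\F$. So there is a set $E_0\subseteq E(G)$ with $|E_0|\leq g-1$ such that the $\xi_e$ with $e\in E(G)\setminus E_0$ are algebraically independent. Choose a window $U$ containing both ends of every edge of $E_0$, and define $B$ as above.

Let $A(\xi)$ be obtained from $A$ by substituting $\xi_e$ for each $x_e$. It is a zero of $I$, so its corank is at least $2k+2$. No variable of $E_0$ occurs in $A[\overline U]$, and hence $A(\xi)[\overline U]$ is nonsingular. Thus the Schur complement $B(\xi)$ is defined and has the same corank as $A(\xi)$.

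We estimate in two ways the transcendence degree $d$ of the field generated by the entries of $B(\xi)$. First, $B(\xi)$ is an alternating matrix supported on $\Gamma[U]$ of corank at least $2k+2$, and $|U|=2g-2\geq 2k+2$. Lemma \ref{lem:classical}(i), applied to $\Gamma[U]$ in place of $\Gamma$, gives
\[
d\leq|E(\Gamma[U])|-g.
\]

Second, a variable $x_{uv}$ with $u,v\in U$ occurs in $B$ only in the entries $B_{uv}$ and $B_{vu}$. So the entries $B_{uv}$ with $uv\in E(\Gamma[U])\setminus E_0$ are rational functions of the variables $x_e$ with $e\notin E_0$. They are algebraically independent by Lemma \ref{lem:indep}. They remain so when these variables are replaced by the algebraically independent elements $\xi_e$. Hence
\[
d\geq|E(\Gamma[U])|-(g-1).
\]
The two estimates contradict each other.
\hfill$\square$

\section{Proof of Theorem \ref{th:lattice}}

In this section $\F=\Q$. The identity \eqref{eq:cap} holds over $\Q$, because it holds over the algebraic closure. A \emph{relation} of a graph $H$ is a vector $r\in\Q^{\M_k(H)}$ orthogonal to $\chi_k^M$ for every perfect matching $M$ of $H$. So a vector lies in the rational span of $L_k(H)$ if and only if it is orthogonal to all relations of $H$. We begin with the completion.

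\begin{lemma}\label{lem:complete}
Every balanced vector $y\in\Q^{\M_k(\Gamma)}$ is orthogonal to every relation of $\Gamma$.
\end{lemma}

\begin{proof}
A vector $r$ is a relation of $\Gamma$ exactly when $\sum_S r(S)f_S=0$. Since $f_S=\pm x^S\Pf(V\setminus V(S))$, the relations correspond bijectively and linearly to the syzygies of weight $V$ among the generators of $I$.

The linear syzygies in Lemma \ref{lem:classical}(iii) can be taken homogeneous for the weight grading. So every syzygy of weight $V$ is a sum of syzygies of weight $V$, each of which is a linear syzygy multiplied by a monomial. Such a monomial is $x^T$ for a $(k-1)$-matching $T$, and the corresponding relation is supported on the $k$-matchings containing $T$. It is enough to treat a relation $r$ of this form.

The vector $e\mapsto r(T+e)$ is then orthogonal to the incidence vector of every perfect matching of $\Gamma-V(T)$. As $y$ is balanced, the vector $e\mapsto y(T+e)$ has the same sum at all vertices of $\Gamma-V(T)$. By Lemma \ref{lem:ELP}, these two vectors are orthogonal, and hence so are $r$ and $y$.
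\end{proof}

\noindent{\em Proof of Theorem \ref{th:lattice}.}
We saw in Section 1 that the vectors of $L_k(G)$ are balanced. Conversely, let $y\in\Q^{\M_k(G)}$ be balanced, and extend it by zero to $\M_k(\Gamma)$. The extension is balanced: the sums \eqref{eq:bal} are unchanged for $T\subseteq E(G)$ and are zero for all other $T$.

Let $r$ be a relation of $G$, also extended by zero. The polynomial $\sum_S r(S)f_S$ lies in $I$. It also lies in $J$, since its coefficient at $x^M$ vanishes for every perfect matching $M$ of $G$. By \eqref{eq:cap} and Lemma \ref{lem:dict}(ii), there is a vector $r'$, supported on the $k$-matchings not contained in $E(G)$, such that
\[
\sum_S r(S)f_S=\sum_S r'(S)f_S .
\]
So $r-r'$ is a relation of $\Gamma$, and $y$ is orthogonal to it by Lemma \ref{lem:complete}. The supports of $y$ and $r'$ are disjoint, and hence $y$ is orthogonal to $r$. Thus the rational span of $L_k(G)$ is the space of all balanced vectors.

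Finally, by Theorem \ref{th:rank}, the integer matrix with rows $\chi_k^M$ has the same rank modulo every prime as it has over $\Q$. All its nonzero invariant factors are therefore equal to $1$. So $L_k(G)$ contains every integer vector of its rational span.
\hfill$\square$

\medskip
\noindent{\em Proof of Corollary \ref{cor:count}.}
Let $1\leq j\leq k$ and $T\in\M_{j-1}(G)$. If $G$ is bipartite, then $G-V(T)$ has minimum degree at least $(k^2+2k+1)-(k-1)\geq4k$, by Lemma \ref{lem:bip}. Otherwise its minimum degree is at least $(4k^2+6k)-(2k-2)\geq4k$, by Lemma \ref{lem:fc}. So $T$ lies in at least $2k(n-2j+2)$ matchings of size $j$. Each $j$-matching contains $j\leq k$ matchings of size $j-1$, and hence
\begin{equation}\label{eq:mu}
\mu_j(G)\geq2(n-2j+2)\,\mu_{j-1}(G).
\end{equation}

The balanced vectors are defined by $(n-2k+1)\mu_{k-1}(G)$ linear equations. By Theorem \ref{th:lattice} and \eqref{eq:mu}, the rank of $L_k(G)$ is at least $\frac12\mu_k(G)$, and so is the number of perfect matchings. The second inequality follows by multiplying the inequalities \eqref{eq:mu} for $j=1,\ldots,k$.
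\hfill$\square$

\medskip
Given disjoint even cycles $C_1,\ldots,C_k$, sign the edges of each cycle alternately by $+1$ and $-1$. Their \emph{product} is the vector $y$ for which $y(S)$ is the product of the signs in $S$ if $S$ has one edge in each $C_i$, and $y(S)=0$ otherwise. All the sums \eqref{eq:bal} vanish for $y$, since each is either a sum of zeros or has exactly two nonzero terms, of opposite signs. So $y$ is balanced.

\medskip
\noindent{\em Proof of Corollary \ref{cor:values}.}
Let $w$ be the weight function, and let $y$ be the product of the given cycles. By Theorem \ref{th:lattice}, $y=\sum_M a_M\chi_k^M$ with integers $a_M$. For a matching $T$, put $a(T)=\sum_{M\supseteq T}a_M$, so that $a(S)=y(S)$ when $|S|=k$. If $v\notin V(T)$, then $a(T)$ is the sum of $a(T+e)$ over the edges $e$ at $v$ for which $T+e$ is a matching. Hence $a(T)=0$ for $|T|=k-1$, and then for all smaller $T$ by downward induction.

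Suppose that the perfect matchings have at most $k$ weights. Let $h$ be a monic polynomial of degree $k$ that vanishes at all of them. Expanding gives
\[
h(w(M))=k!\sum_{S\subseteq M,\ |S|=k}\ \prod_{e\in S}w(e)+\sum_{T\subseteq M,\ |T|<k}b_T,
\]
with coefficients $b_T$ that do not depend on $M$. Therefore
\[
0=\sum_M a_M\,h(w(M))=k!\sum_{S\in\M_k(G)} y(S)\prod_{e\in S}w(e).
\]
The last sum is the product of the $k$ alternating sums, which is nonzero. This is a contradiction.
\hfill$\square$

\medskip
We close with two remarks on the hypothesis.

First, for $k\geq2$, Theorem \ref{th:lattice} fails for some $(k-1)$-extendable graphs. Take disjoint sets with $|P_1|=|Q_2|=2k$ and $|P_2|=|Q_1|=3k-1$. Let $H$ be the complete bipartite graph between $P_1\cup P_2$ and $Q_1\cup Q_2$, with the edges between $P_1$ and $Q_2$ deleted. After the deletion of $k-1$ vertices from each class, at least $2k$ vertices of $Q_1$ remain, so Hall's condition holds. Thus $H$ is $(k-1)$-extendable. Every perfect matching of $H$ has exactly $k-1$ edges between $P_2$ and $Q_1$. Hence the product of $k$ disjoint $4$-cycles of $H[P_2\cup Q_1]$ is balanced but does not belong to $L_k(H)$. We do not know whether extendability $O(k)$ is enough for Theorems \ref{th:rank} and \ref{th:lattice}.

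Second, the proofs of the two theorems use the hypothesis on $G$ only through Lemma \ref{lem:height}, and the exception in the theorem of Lov\'asz is visible in that lemma. The adjacency matrix of the Petersen graph has corank $4$ modulo $2$. Scaling its rows and columns simultaneously gives a family of dimension $10$ of alternating matrices of corank $4$ in characteristic $2$. For $k=1$, the conclusion of Lemma \ref{lem:height} would allow dimension at most $m-g=15-6=9$.

\end{document}
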